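# The maximum size of a minimal matching covered graph with a given number of bricks

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Lu and Zhang proved that a minimal matching covered graph on $n\ge6$ vertices has at most $5n/2-5$ edges. We show that, apart from the triangular prism, such a graph with $b$ bricks has at most $3n/2-3+2b$ edges. The bound is attained for every $n$ and every possible $b$, and we determine all graphs attaining it. The case $b=0$ is the theorem of Lovász and Plummer, and the inequality $b\le n/2-1$ gives the theorem of He, Lu and Zhang. Bricks on more than ten vertices need not be counted at all. We also prove a sharp stability theorem and a refinement for 3-connected graphs. The key step is that a brick on $n\ge12$ vertices has at most $3n/2-3$ nonremovable edges, which is best possible.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. We write $n$ and $m$ for the numbers of vertices and edges. A connected graph with $n\ge4$ is *matching covered* if every edge lies in a perfect matching. An edge $e$ of such a graph $G$ is *removable* if $G-e$ is matching covered, and $G$ is *minimal* if it has no removable edge. Let $N(G)$ be the set of nonremovable edges, and put $\nu(G)=|N(G)|$. Let $b=b(G)$ be the number of bricks in the tight cut decomposition of $G$ (see Section 2). Always $0\le b\le n/2-1$, and $b=0$ exactly when $G$ is bipartite.

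### Previous results

Let $G$ be minimal with $n\ge6$.

* If $G$ is bipartite, then $m\le 3n/2-3$ (Lovász and Plummer [9]). Mallik, Diwan and Kothari [11] found the extremal graphs.
* In general $m\le 5n/2-5$. If $G$ is not bicritical, then $m\le5n/2-7$. If $G$ is 3-connected and $n\ge14$, then $m\le 5n/2-13$. These bounds and their extremal graphs are due to He, Lu and Zhang [6].

For bricks, the best general bound on $\nu$ that we know of is $5n/2-7$ for $n\ge10$. It follows from the bound of Norine and Thomas [12] for minimal bricks. Better bounds are known for special classes: $\nu\le n$ for solid bricks with $n\ge6$ [2], and $\nu\le n+3$ for near-bipartite bricks [13]. A brick is *near-bipartite* if deleting some two edges leaves a bipartite matching covered graph.

### New results

The *staircase with $j\ge0$ rungs* consists of triangles $x_0x_1x_2$ and $y_0y_1y_2$, the edge $x_0y_0$, paths $x_1p_1\dots p_jy_1$ and $x_2q_1\dots q_jy_2$, and the rungs $p_iq_i$. Staircases are bricks whose removable edges are exactly the rungs (see [1, 13]). For $j=0$ we get the *prism*, and for $j=1$ the graph $R_8$.

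Give each brick a weight according to its underlying simple graph:

* weight 2 for $K_4$, the prism and $R_8$;
* weight 1 for any other near-bipartite brick on at most ten vertices;
* weight 0 otherwise.

Let $\omega(G)$ be the total weight of the bricks of $G$, so that $\omega(G)\le2b(G)$.

A *page* is a pair $(J,e)$, where $J$ is $C_4$, $K_4$, the prism or $R_8$, and $e$ is an edge of $J$. If $J=R_8$, we require $e$ to be the rung. A *book* is built from $k\ge1$ disjoint pages $(J_i,e_i)$ as follows. Identify all the edges $e_i$ to a single edge $st$. Then replace $st$ by any number of parallel *spine edges*, at least one if $k=1$ and possibly none if $k\ge2$. We call $s,t$ the *spine vertices*, and the edges of the graphs $J_i-e_i$ the *page edges*.

**Theorem 1.** *Let $G$ be a minimal matching covered graph with $n\ge6$, other than the prism. Then*
$$m\ \le\ \tfrac32n-3+\omega(G)\ \le\ \tfrac32n-3+2b(G).$$
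*Moreover, $m=\frac32n-3+2b(G)$ if and only if $G$ is a book without spine edges.*

For every even $n\ge6$ and $0\le b\le n/2-1$, equality is attained by the book with $b$ pages $K_4$ and $n/2-1-b$ pages $C_4$. So Theorem 1 gives the exact maximum size for every pair $(n,b)\ne(6,1)$; for that pair the prism gives the maximum, 9.

Theorem 1 contains the following earlier results.

* The case $b=0$ gives the bound of [9] and its extremal graphs [11].
* Since $b\le n/2-1$, we get $m\le5n/2-5$, with equality exactly when all pages are $K_4$. This is the main theorem of [6].
* A graph that is not bicritical has a brace, so $b\le n/2-2$ and $m\le5n/2-7$. Equality means that one page is $C_4$ and the others are $K_4$. This is the second theorem of [6].

It also shows that the Lovász–Plummer bound holds unchanged for every minimal graph with no brick on at most ten vertices.

Our second theorem strengthens the bound $5n/2-5$ in another direction. A *3-line* is an edge whose two ends have degree three. Minimal graphs of minimum degree three have two disjoint 3-lines [7].

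**Theorem 2.** *A minimal matching covered graph has at least $m-2n+4$ pairwise disjoint 3-lines. Hence, if $m\ge \frac52n-5-t$, then disjoint 3-lines cover all but at most $2t+2$ vertices. This is sharp for every integer $t\ge0$ and every even $n\ge2t+6$.*

The next theorem refines the third bound of [6].

**Theorem 3.** *Let $G$ be a 3-connected minimal matching covered graph other than $K_4$ and the prism. Then $b\le n/2-3$. Unless $G$ is cubic and $b=3$, we have*
$$m\le \tfrac32n-7+\omega(G)\le \tfrac32n-7+2b.$$

The extremal graphs in [6, Theorem 1.4] have $(n,m,b)=(2k+10,\,5k+12,\,k+2)$ with $k\ge2$. So Theorem 3 is sharp for every $b\ge4$.

All of this rests on a bound for bricks.

**Theorem 4.** *A brick with $n\ge12$ has at most $\frac32n-3$ nonremovable edges. This is sharp for every even $n\ge12$, and it fails for $n=10$.*

Following [6], we bound $\nu$ for all matching covered graphs by induction over tight cuts. The main new ingredient is a count of the facets of a suitable face of the perfect matching polytope (Section 3).

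## 2. Known tools

Matching covered graphs are 2-connected [10]. An edge $f$ *depends on* an edge $e$ if every perfect matching containing $f$ contains $e$. Thus $e$ is nonremovable exactly when another edge depends on it. In particular, if $G^s$ is the underlying simple graph of $G$, then
$$N(G)\text{ consists of the edges of }N(G^s)\text{ that have no parallel edge in }G. \tag{1}$$

Mutual dependence is an equivalence relation. A class $Q$ is *minimal* if no edge outside $Q$ depends on an edge of $Q$. For every edge $e$, there is a minimal class whose edges depend on $e$. The minimal classes of size one are the removable edges.

Write $\partial X$ for the set of edges with exactly one end in $X$. A cut $\partial X$ is *tight* if it meets every perfect matching exactly once, and *nontrivial* if both sides have more than one vertex. Its two *contractions* are obtained by shrinking one side to a vertex; edges keep their names. A matching covered graph without nontrivial tight cuts is a *brace* if it is bipartite and a *brick* otherwise. A graph is *bicritical* if deleting any two vertices leaves a graph with a perfect matching.

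We use Tutte's perfect matching theorem and the following published results.

**(K1)** (Edmonds [4].) The convex hull $P(G)$ of the incidence vectors of the perfect matchings of $G$ is given by $x\ge0$, $x(\partial\{v\})=1$ for all vertices $v$, and $x(\partial X)\ge1$ for all odd vertex sets $X$.

**(K2)** ([1, 5, 8].) The contractions $G_1,G_2$ of a nontrivial tight cut of a matching covered graph $G$ are matching covered, and $N(G)=N(G_1)\cup N(G_2)$. Repeated contraction produces a list of bricks and braces, unique up to parallel edges. The bricks are exactly the 3-connected bicritical graphs.

It follows that $n-2$, $b$ and $\omega$ are additive over nontrivial tight cuts.

**(K3)** ([8, 10].) A *barrier* is a set $B$ such that $G-B$ has $|B|$ odd components. A matching covered graph that is not bicritical has a barrier with $|B|\ge2$. Every such barrier is independent, all components of $G-B$ are odd, and their cuts are tight.

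These cuts decompose $G$ into matching covered graphs $H,L_1,\dots,L_r$, which we call the *pieces at $B$*. The graph $H$ is bipartite and arises by shrinking every component of $G-B$ to a vertex. The graph $L_i$ arises by shrinking everything outside the $i$th component with more than one vertex.

**(K4)** ([10, Theorem 4.1.1].) A bipartite graph with colour classes $I,B$ of the same size, at least two, is matching covered if and only if every nonempty proper subset $A$ of $I$ has more than $|A|$ neighbours.

**(K5)** ([3].) Every edge of a brace with $n\ge6$ is removable.

**(K6)** (Lovász [8]; see also [1].) In a brick $G$, every class of mutually dependent edges has at most two edges. If $\{e,f\}$ is a class of size two, then $G-e-f$ is bipartite.

**(K7)** (Zhang, Lu, Wang and Yuan [13].) In a near-bipartite brick with $n\ge6$, every vertex is incident with at most two nonremovable edges, except for at most six vertices of degree three contained in two disjoint triangles.

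## 3. Counting minimal classes

**Proposition 5.** *Every matching covered graph has at least $m-\frac32n+3$ minimal classes.*

*Proof.* Call a face of $P(G)$ *full* if it contains a point with all coordinates positive. By averaging, a face that is not full lies in a hyperplane $x_e=0$. Since $G$ is matching covered, $P(G)$ itself is full. Let $F$ be an inclusion-minimal full face, and let $z$ be a point of its relative interior. All coordinates of $z$ are positive.

*Step 1: $\dim F\ge m-\frac32n+2$.* We use the standard uncrossing argument (compare [5]). Fix a vertex $r$. Let $\mathcal T$ be the family of odd sets $X\subseteq V(G)-r$ with $z(\partial X)=1$, and let $\chi_X$ denote the incidence vector of $\partial X$. By (K1),
$$\dim F=m-\operatorname{rank}\{\chi_X:X\in\mathcal T\}.$$
Say that two sets *cross* if they meet and neither contains the other. Let $\mathcal L$ be a maximal subfamily of $\mathcal T$ with no crossing pair. We claim that its vectors span all $\chi_X$ with $X\in\mathcal T$.

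Otherwise choose $X\in\mathcal T$ with $\chi_X$ outside the span, crossing as few members of $\mathcal L$ as possible. By maximality, $X$ crosses some $Y\in\mathcal L$. Put $(A,B)=(X\cap Y,X\cup Y)$ if $|X\cap Y|$ is odd, and $(A,B)=(X\setminus Y,Y\setminus X)$ otherwise. Both $A$ and $B$ are odd. The vector
$$\chi_X+\chi_Y-\chi_A-\chi_B$$
is nonnegative, and by (K1) its inner product with $z$ is at most zero. Since $z$ is positive, this vector is zero and $A,B\in\mathcal T$. Every member of $\mathcal L$ that crosses $A$ or $B$ also crosses $X$, while $Y$ crosses neither $A$ nor $B$. By the choice of $X$, both $\chi_A$ and $\chi_B$ are in the span. Hence so is $\chi_X$, a contradiction.

The family $\mathcal L$ contains the $n-1$ singletons of $V(G)-r$ and the set $V(G)-r$. Under inclusion it forms a rooted tree with $n-1$ leaves. All its sets are odd, so every non-leaf has at least three children. Hence $|\mathcal L|\le(n-1)+(n-2)/2=\frac32n-2$, which completes Step 1.

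*Step 2: facets of $F$ give distinct minimal classes.* No perfect matching contains all edges of $G$, so $F$ is not a vertex. Therefore $F$ has at least $\dim F+1$ facets.

Let $F'$ be a facet of $F$. It is not full, so some coordinate $x_e$ vanishes on it. Choose a minimal class $Q$ whose edges depend on $e$. For $f\in Q$ we have $0\le x_f\le x_e$ on $P(G)$, so
$$F'\subseteq F_Q:=\{x\in F: x_f=0\text{ for all }f\in Q\}.$$
The face $F_Q$ of $F$ is proper because it misses $z$. Hence $F'=F_Q$. Distinct facets thus give distinct classes, and there are at least $\dim F+1\ge m-\frac32n+3$ minimal classes. ∎

## 4. Bricks

**Lemma 6.** *Let $J$ be a simple brick.*

(a) *If $J$ is not near-bipartite, or if $n\ge12$, then $\nu(J)\le\frac32n-3$.*

(b) *If $J$ is not $K_4$, the prism or $R_8$, then $\nu(J)\le\frac32n-2$.*

*Proof.* Suppose $J$ has a minimal class with more than one edge. By (K6) it is a pair $\{e,f\}$, and $J-e-f$ is bipartite. This graph is connected because $J$ is 3-connected. It is matching covered because the class is minimal. So $J$ is near-bipartite.

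Consequently, if $J$ is not near-bipartite, its minimal classes are its removable edges. Proposition 5 then gives $m-\nu(J)\ge m-\frac32n+3$, as required.

Now let $J$ be near-bipartite. We may assume $n\ge6$, as $K_4$ is the only simple brick on four vertices. Let $\rho$ be the number of vertices incident with three nonremovable edges. By (K7), $\rho\le6$ and
$$\nu(J)\le n+\rho/2\le n+3 .$$
This proves (a), and it proves (b) for $n\ge10$.

Suppose $n=8$ and $\nu(J)\ge11$. Then $\rho=6$, so $J$ has two disjoint triangles of vertices of degree three. Let $p,q$ be the other two vertices. By 3-connectivity, the three edges leaving either triangle go to distinct vertices. Since $p$ and $q$ have degree at least three, they are adjacent, and each has exactly one neighbour in each triangle. The two remaining triangle vertices must be adjacent. Thus $J=R_8$.

Suppose $n=6$ and $\nu(J)\ge8$. Then $\rho\ge4$, so $J$ has two disjoint triangles and at least four vertices of degree three. By 3-connectivity, three disjoint edges join the triangles. So $J$ is the prism or the prism plus one edge. In the latter case we may label the triangles $x_1x_2x_3$ and $y_1y_2y_3$ so that the other edges are $x_1y_1,x_2y_2,x_3y_3$ and $x_1y_2$. The five perfect matchings are
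$$\{x_1y_1,x_2y_2,x_3y_3\},\qquad\{x_1y_2,x_2x_3,y_1y_3\},\qquad \{x_iy_i,x_jx_k,y_jy_k\}\ \ (\{i,j,k\}=\{1,2,3\}).$$
No other edge depends on any of $x_1y_2$, $x_1x_3$, $y_2y_3$. Hence $\nu(J)\le7$, a contradiction. ∎

**Proof of Theorem 4.** The bound follows from Lemma 6(a) and (1). The staircase with two rungs has $n=10$ and $\nu=13>12$.

For sharpness, start with a $K_4$ on $\{z,a,s,t\}$. For $1\le i\le k$, add vertices $u_i,v_i$ and edges $u_iv_i,au_i,av_i,su_i,tv_i$. Then $n=2k+4$. Each new vertex has paths to $a$, $s$ and $t$ that share only their first vertex, so the graph is 3-connected.

To see that it is bicritical, delete any two vertices. Suppose that exactly $j$ of the pairs $\{u_i,v_i\}$ lose exactly one vertex. Each of the $j$ survivors still has at least $j$ neighbours in $\{a,s,t\}$, so the survivors can be matched into this set. Match each intact pair by its own edge. An even number of vertices of the $K_4$ remain, and we match them among themselves. So the graph is a brick.

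The edges $av_i$, $au_i$ and $as$ depend on $su_i$, $tv_i$ and $u_iv_i$, respectively. Each edge of the triangle $ast$ depends on the edge from $z$ to the third vertex. Hence $\nu\ge3k+3=\frac32n-3$. ∎

## 5. Proof of Theorem 1

Call the three simple graphs $C_4$, $K_4$ and the prism *exceptional*. All their edges are nonremovable.

**Lemma 7.** *A book $G$ with pages $(J_i,e_i)$, $1\le i\le k$, is matching covered. Its bricks and braces are the $J_i$, up to parallel edges. If $G$ is not exceptional, then $N(G)$ is the set of page edges, and $\nu(G)=\frac32(n-2)+2b(G)$.*

*Proof.* By parity, a perfect matching of $G$ uses edges of $J_i-e_i$ at both spine vertices $s,t$ or at neither. It therefore induces a perfect matching of $J_i$, where we add $e_i$ in the second case.

Conversely, every perfect matching $M$ of $J_i$ arises in this way. If $e_i\notin M$, add perfect matchings of $J_h-s-t$ for $h\ne i$. If $e_i\in M$, first replace $e_i$ by a spine edge or by a perfect matching of another graph $J_h-e_h$, and then treat the remaining pages as before. Hence $G$ is matching covered.

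If $k\ge2$, the cut $\partial(V(J_k)-t)$ is tight. One contraction is $J_k$ up to parallel edges, and the other is a book with the remaining pages. The second assertion follows by induction.

Let $g$ be a page edge in $J_i$. Some edge $f\ne g$ depends on $g$ in $J_i$. If $f\ne e_i$, then $f$ depends on $g$ in $G$. If $f=e_i$, then every edge at $s$ outside $J_i-e_i$ depends on $g$ in $G$, and such an edge exists. So $g\in N(G)$.

Deleting a spine edge leaves a book, unless $G$ is exceptional or $G=R_8$. In $R_8$ the spine edge is the rung, which is removable. So in a nonexceptional book all spine edges are removable.

Finally, the four graphs $J$ have $3,5,8,11$ page edges, respectively. In each case this number is $\frac32(|V(J)|-2)+2b(J)$. Summing over the pages gives the formula. ∎

Define the *slack* of a matching covered graph by
$$\sigma(G)=\tfrac32(n-2)+\omega(G)-\nu(G).$$
The exceptional graphs have slack $-1$. If $G_1,G_2$ are the contractions of a nontrivial tight cut $C$, then (K2) gives
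$$\sigma(G)=\sigma(G_1)+\sigma(G_2)+c,\qquad c:=|N(G_1)\cap N(G_2)|. \tag{2}$$
All edges counted by $c$ lie in $C$.

**Proposition 8.** *Let $G$ be a nonexceptional matching covered graph. Then $\sigma(G)\ge0$. If $\sigma(G)=0$ and $\omega(G)=2b(G)$, then $G$ is a book.*

*Proof.* We use induction on $n$. Call $G$ *extremal* if $\sigma(G)=0$ and $\omega(G)=2b(G)$. The condition $\omega=2b$ passes to tight cut contractions.

First suppose that $G$ is a brick or a brace. If $G^s$ is $C_4$, $K_4$, the prism or $R_8$, then $\sigma(G^s)$ is $-1,-1,-1,0$, respectively. By (1), $\sigma(G)-\sigma(G^s)$ is the number of nonremovable edges of $G^s$ that are multiplied in $G$. So $\sigma(G)\ge0$, with equality only for a book with one page. For any other brace, $\nu(G)=0$ by (K5), so $\sigma(G)>0$. For any other brick, $\sigma(G)\ge0$ by Lemma 6 and (1), and $G$ is not extremal since $\omega(G)<2$.

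Now let $C$ be a nontrivial tight cut with contractions $G_1,G_2$. Let $x_i$ be the shrunken vertex of $G_i$, and define $c$ as in (2).

*Case 1: neither contraction is exceptional.* By (2) and induction, $\sigma(G)\ge0$. Suppose $G$ is extremal. Then both $G_i$ are books and $c=0$. By Lemma 7, no edge of $C$ is a page edge in both.

Every vertex of a book is incident with a page edge. So $C$ contains a page edge of each $G_i$, and this is a spine edge of the other contraction. Thus each $x_i$ is a spine vertex of $G_i$. Let $y_i$ be the other spine vertex.

In $G$, the page edges of $G_1$ that lie in $C$ all end at $y_2$. Those of $G_2$ all end at $y_1$. The remaining edges of $C$ join $y_1$ to $y_2$. So $G$ is a book with spine vertices $y_1,y_2$.

*Case 2: both contractions are exceptional.* Then $\sigma(G)=|C|-2\ge0$. Equality forces both contractions to be $C_4$. In that case $G=C_6$, a book with two pages.

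In the remaining cases we may assume that $G_1$ is exceptional and $G_2$ is not. Then $c$ is the number of nonremovable edges of $G_2$ at $x_2$, and
$$\sigma(G)=\sigma(G_2)+c-1.$$

*Case 3: $c\ge1$.* Here $\sigma(G)\ge0$ by induction. If $G$ is extremal, then $G_2$ is a book in which $x_2$ is incident with exactly one page edge. This forces $G_2$ to have a single page $C_4$, with $x_2$ a spine vertex. So $G$ arises from $G_1$ by replacing one edge with a path of length three. This is a book with two pages.

*Case 4: $c=0$.* We show that $\sigma(G_2)\ge2$, so that $\sigma(G)\ge1$.

The vertex $x_2$ has degree $|C|\le3$, and all its edges are removable in $G_2$. Since matching covered graphs are 2-connected, $x_2$ has exactly three edges, going to distinct vertices $y_1,y_2,y_3$. Hence $G_1$ is $K_4$ or the prism. Deleting $x_1$ and its neighbours from $G_1$ leaves either nothing or a single edge. Therefore $G_2-\{x_2,y_1,y_2,y_3\}$ has no perfect matching, as otherwise some perfect matching of $G$ would contain all of $C$.

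By Tutte's theorem and parity, deleting some set $S$ from this last graph leaves at least $|S|+2$ odd components. So $B=S\cup\{y_1,y_2,y_3\}$ is a barrier of $G_2$, and $\{x_2\}$ is a component of $G_2-B$.

Put $e=x_2y_1$ and $G'=G_2-e$. The graph $G'$ is matching covered, and $B$ is a barrier of it. If $H,L_1,\dots,L_r$ are the pieces of $G_2$ at $B$, then those of $G'$ are $H-e,L_1,\dots,L_r$. As $H$ is bipartite, $\omega(G')=\omega(G_2)$.

We have $e\notin N(H)$. By (K4), if $H-e-f$ is matching covered, then so is $H-f$. Hence $N(H)\subseteq N(H-e)$, and (K2) gives $N(G_2)\subseteq N(G')$. The edges $x_2y_2$ and $x_2y_3$ lie in $N(G')\setminus N(G_2)$, because $x_2$ has degree two in $G'$. Thus $\sigma(G_2)\ge\sigma(G')+2$.

Finally, $G'$ has at least $2|B|\ge6$ vertices and a vertex of degree two, so it is not exceptional. It has fewer vertices than $G$, so $\sigma(G')\ge0$ by induction. ∎

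**Proof of Theorem 1.** A minimal graph has $\nu=m$, so Proposition 8 gives the inequalities. If $m=\frac32n-3+2b$, then $\sigma(G)=0$ and $\omega(G)=2b$, so $G$ is a book. By Lemma 7, a nonexceptional book is minimal exactly when it has no spine edge, and it then has $\frac32n-3+2b$ edges. ∎

## 6. Proof of Theorem 2

Call a vertex of degree three *rigid* if all its edges are nonremovable, and *free* if all its edges are removable. Let $\ell(G)$ be the largest size of a matching that covers only rigid vertices.

**Proposition 9.** *If $G$ is matching covered and $S$ is an independent set of free vertices, then*
$$\nu(G)+|S|\le2(n-2)+\ell(G).$$

*Proof.* We use induction on $n$. If $n=4$, then $G^s$ is $C_4$ or $K_4$, and by (1) no vertex is free. Either $\nu\le4$, or $G$ is $K_4$ with one edge multiplied and $(\nu,\ell)=(5,1)$, or $G=K_4$ and $(\nu,\ell)=(6,2)$. The inequality holds in each case. For a brace with $n\ge6$ it follows from (K5).

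Let $G$ be a brick with $n\ge6$. Since $G$ is bicritical, $|S|\le n/2-1$. If $G^s$ is not near-bipartite, then Lemma 6(a) and (1) give $\nu+|S|\le2n-4$.

Suppose $G^s$ is near-bipartite, and let $\rho$ count the vertices incident with three edges of $N(G)$. By (K7) and (1), $\rho\le6$ and $2\nu\le2(n-|S|)+\rho$. So $\nu+|S|\le n+\lfloor\rho/2\rfloor$, which is at most $2n-4$ unless $n=\rho=6$. In that case $\nu=9$, so $G$ is the prism by Proposition 8. Then $S=\emptyset$ and $\ell=3$, and the inequality holds.

Now let $C$ be a nontrivial tight cut, with $G_i$, $x_i$ and $c$ as in Section 5. The set $S_i=S\cap V(G_i)$ is an independent set of free vertices of $G_i$. A rigid vertex of $G_i$ other than $x_i$ is rigid in $G$. Let $d$ be the number of indices $i$ for which $x_i$ is rigid in $G_i$. Then
$$\ell(G)\ge\ell(G_1)+\ell(G_2)-d.$$
Adding the inequalities for $(G_1,S_1)$ and $(G_2,S_2)$ gives
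$$\nu(G)+|S|\le2(n-2)+\ell(G)+d-c.$$
We are done if $c\ge d$. If $d=2$, then $c=3$. So only the case $d=1$, $c=0$ remains.

Say $x_1$ is rigid in $G_1$. Then $x_2$ is free in $G_2$. The edges of $C$ are nonremovable in $G$, so none has an end in $S$. Thus $S_2\cup\{x_2\}$ is an independent set of free vertices of $G_2$. Using it in place of $S_2$ improves the last inequality by one, as required. ∎

**Proof of Theorem 2.** For a minimal graph, Proposition 9 with $S=\emptyset$ gives $\ell\ge m-2n+4$. If $m\ge\frac52n-5-t$, it follows that $n-2\ell\le2t+2$.

For sharpness, take a tree with $k\ge2$ leaves and $t+1$ internal nodes. Replace each node by a pair of vertices. Join the pairs of adjacent nodes by all four edges, and join the two vertices of each leaf pair. Stars give the extremal graphs of [6], and paths give an example in [7]. The resulting graph has
$$n=2(k+t+1),\qquad m=5k+4t=\tfrac52n-5-t,$$
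and exactly $2t+2$ of its vertices have degree greater than three.

By parity, a perfect matching uses zero or two edges between adjacent pairs. So the perfect matchings arise from the matchings of the tree that cover all internal nodes. Working greedily outwards, we can find such a matching that contains any given tree edge, or one that misses any given leaf. Hence the graph is matching covered.

Two disjoint edges between the same two pairs depend on each other. If a leaf pair is adjacent to the pair $P$, then every edge from $P$ to a third pair depends on the edge inside the leaf pair. So the graph is minimal. ∎

## 7. Proof of Theorem 3

We follow the barrier argument of [6, Section 5], with Proposition 8 in place of the bound used there.

The graph $G$ is not a brick, since Theorem 1 would then give $m<3n/2$. So $G$ is not bicritical, and it has a barrier $B$ with $\beta=|B|\ge2$. By 3-connectivity, $\beta\ge3$. Let $H,L_1,\dots,L_r$ be the pieces at $B$, and let $I=V(H)\setminus B$. Since $H$ is bipartite with $2\beta$ vertices, additivity of $n-2$ gives $b\le n/2-\beta\le n/2-3$.

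The $L_i$ are edge-disjoint, so (K2) gives
$$\sigma(G)=3(\beta-1)-\nu(H)+\sum_{i=1}^r\bigl(\sigma(L_i)+|N(L_i)\cap N(H)|\bigr).$$
By Proposition 8, a summand is negative only if $L_i$ is exceptional and the corresponding vertex of $I$ meets no edge of $N(H)$. That summand is then $-1$. If $q$ summands are negative, we obtain
$$\sigma(G)\ge3(\beta-1)-\nu(H)-q. \tag{3}$$

We next bound $\nu(H)$. The graph $H$ has at most $\beta-1$ braces, and they are 3-edge-connected because their cuts are cuts of $G$. A 3-edge-connected brace on four vertices has at most one edge without a parallel. By (K2) and (K5), $\nu(H)\le\beta-1$.

For $\beta\le4$ we need more. Let $e=uv\in N(H)$ with $u\in I$. By (K4), some nonempty proper set $A\subset I$ has at most $|A|$ neighbours in $H-e$. Necessarily $u\in A$, and $v$ is not among these neighbours. Every vertex of $I$ has at least three distinct neighbours in $H$, so $|A|\ge3$. Thus $\nu(H)=0$ if $\beta=3$.

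If $\beta=4$, then $|A|=3$, and $v$ is nonadjacent to two vertices of $I$. Each vertex of $I$ misses at most one vertex of $B$, so there are at most two such vertices $v$. Each has only two neighbours and degree at least three, so it meets at most one edge of $N(H)$. Thus $\nu(H)\le2$ if $\beta=4$.

If $\nu(H)\ge1$, then $\beta\ge4$ and $q\le\beta-1$. Now (3) and the bounds above give $\sigma(G)\ge2(\beta-1)-\nu(H)\ge4$.

If $\nu(H)=0$, then (3) and $q\le\beta$ give $\sigma(G)\ge4$ unless $\beta=q=3$. In that case each of $L_1,L_2,L_3$ is $K_4$ or the prism, and each component of $G-B$ sends exactly one edge to each vertex of $B$. So $G$ is cubic and $b=3$.

In all other cases $\sigma(G)\ge4$, that is, $m\le\frac32n-7+\omega(G)$. ∎
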